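# Koszul duality for arbitrary PROPs

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper extends the Koszul criterion to all connected weight graded PROPs, whatever the shape of their relations. Under a hypothesis on the actions of the symmetric groups, it also extends it to all commutative ground rings.

Koszul duality was introduced by Priddy [Pr] for algebras and by Ginzburg and Kapranov [GK] for operads. Fresse [F1] established the operadic theory over any ring. After work of Gan [Ga] and of Markl and Voronov [MaV], Vallette proved in his thesis [V1] that, in characteristic zero, the Koszul complex of a quadratic PROP is acyclic exactly when the cobar construction on its dual is a resolution. The relations allowed there are connected graphs (see also [V2]), so the PROP is freely generated by a properad. The Koszul criteria used later by Merkulov and Vallette [MeV], Hirsh and Millès [HM] and Khoroshkin [Kh] also concern properads. Stoeckl [St] showed that the operad governing PROPs is Koszul, which defines homotopy PROPs but does not test an individual PROP.

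A general relation may contain identity strands, and this changes the shape of the resolutions. The relation $x^2\otimes\mathrm{id}=\mathrm{id}\otimes x^2$, for instance, is quadratic and gives an acyclic Koszul complex. Yet its minimal model has generators of weight two in every positive degree. No cobar construction of the usual form can resolve it.

We therefore change the cobar construction. Let $BP$ be the bar construction of the category underlying a PROP $P$, and let $P^{¡}\subset BP$ be its Koszul dual. Both carry a coproduct and a commutative shuffle product. We call such objects *bimonoids*. To any bimonoid $C$ we attach an explicit quasi-free PROP $\Omega C$, generated by the Harrison complex of $C$. Writing $\odot$ for the tensor product over the symmetric groups, our main result is the following.

**Theorem (Koszul criterion for all PROPs).** *Over a field of characteristic zero, let $P$ be a connected weight graded dg PROP, for instance a quadratic PROP with arbitrary relations. The following are equivalent.*

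1. *The Koszul complex $P^{¡}\odot P$ is acyclic.*
2. *The Koszul complex $P\odot P^{¡}$ is acyclic.*
3. *The inclusion $P^{¡}\to BP$ is a quasi-isomorphism.*
4. *The natural morphism $\Omega P^{¡}\to P$ is a quasi-isomorphism.*

*In that case the minimal model of $P$ is generated by the desuspended Harrison homology of $P^{¡}$ in positive weight.*

Relations may be disconnected or contain identity strands, and operations may have no inputs or no outputs. Neither $P$ nor $P^{¡}$ is assumed free or flat for the horizontal product. For connected relations we recover Vallette's theorem (Section 5.5).

The theorem is deduced from a statement over an arbitrary ring. Call a bimonoid *admissible* if it is flat over the symmetric groups acting on the outputs and, unless the ring contains $\mathbb Q$, its elements of positive weight all have an input. Over a field of characteristic zero this is no condition.

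**Theorem (Criterion over a ring).** *Over any commutative ring, let $C$ be an admissible bimonoid and $P$ any connected weight graded dg PROP. A morphism $\Omega C\to P$ is a quasi-isomorphism if and only if the twisted product $P\odot C$ is acyclic.*

This is, to our knowledge, new even for properads. Bimonoids also turn out to be the right dual objects.

**Theorem (Bar–cobar equivalence).** *The functors $B$ and $\Omega$ induce inverse equivalences between the homotopy categories of admissible PROPs and of admissible bimonoids.*

Finally, admissibility cannot simply be dropped.

**Theorem (Positive characteristic).** *Over every field of positive characteristic there is a reduced quadratic properad whose Koszul complex is acyclic, although the cobar construction on its dual is not a resolution.*

The main step is the acyclicity of $\Omega C\odot C$. We check it graph by graph when $C$ is free on primitive elements, and reach the general case through a simplicial resolution of $C$.

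Several ingredients are borrowed. Passing to the underlying category goes back, for operads, to [GK, §4.1]; see also [Es, Po]. The role of the shuffle product is modelled on the homotopy Lie algebra of a commutative ring [Av]. The operad of Section 2.3 adapts the known operad structure on the tensor powers of a bialgebra [Ka, Me]. The comparison lemmas follow the pattern of [F1, V1], and the condition on inputs appears in [F2].

## Conventions

The ground ring $k$ is commutative. Complexes are homologically graded, $s$ is the suspension, and the Koszul sign rule applies.

An $\mathbb S$-bimodule $X$ is a family of complexes $X(m,n)$, $m,n\ge0$, with a left action of $\mathbb S_m$ on the outputs and a commuting right action of $\mathbb S_n$ on the inputs. It is always weight graded, $X=\bigoplus_{w\geq0}X^{(w)}$, with each $X^{(w)}$ bounded below in degree. Maps preserve the weight, and $\bar X$ is the part of positive weight. A twisted product is called *acyclic* when its homology vanishes in positive weight.

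## 1. PROPs and bimonoids

This section fixes the objects and the flatness conditions used later.

### 1.1. The two products

The horizontal product $\otimes$ of $\mathbb S$-bimodules is the concatenation product of [V1]. It is symmetric monoidal, and its unit $\mathbf 1$ is $k$ in arity $(0,0)$. Put $S(X)=\bigoplus_{n\ge0}(X^{\otimes n})_{\mathbb S_n}$. Let $I$ be $k$ in arity $(1,1)$ and weight $0$, and let $A=S(I)$, so that $A(n,n)=k[\mathbb S_n]$. The vertical product
$$(X\odot Y)(m,n)=\bigoplus_r X(m,r)\otimes_{\mathbb S_r}Y(r,n)$$
has unit $A$. Juxtaposition defines an interchange map
$$(X\odot Y)\otimes(X'\odot Y')\longrightarrow(X\otimes X')\odot(Y\otimes Y'),$$
as in [AM, Chapter 6]. Through it, the commutative algebras for $\otimes$ form a monoidal category under $\odot$. The monoids of that category are the dg PROPs.

**Definition (Bimonoid).** A *bimonoid* is a comonoid for $\odot$ in commutative algebras. We write $\mu$ or juxtaposition for its product, $\Delta c=\sum c'\odot c''$ for its coproduct, and $\varepsilon:C\to A$ for its counit.

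From now on PROPs and bimonoids, as well as comonoids for $\odot$, are *connected*: their part of weight zero is $A$. The only exceptions are the tensor powers $C^{\otimes n}$, which are comonoids through the interchange map. We let $C_+$ be the kernel of $C\to A\to\mathbf 1$.

For a comonoid $D$, put $TD=S(I\oplus\bar D)=A\otimes S(\bar D)$. The coproduct of $D$ extends uniquely to an algebra morphism $TD\to TD\odot TD$. The axioms can be checked on generators, so $TD$ is a bimonoid, and $T$ is left adjoint to the forgetful functor. If $E$ has positive weight, we write $C_E=T(A\oplus sE)$, where $sE$ is primitive.

### 1.2. Quasi-free PROPs

The free PROP on $E$ is
$$\mathcal F(E)=\bigoplus_G E(G)_{\operatorname{Aut}G}.$$
Here $G$ runs over directed graphs with labelled legs and no directed cycle, and $E(G)$ is the tensor product of the decorations of the vertices. The graphs may be disconnected and may have *free strands*, that is, edges meeting no vertex. A *quadratic PROP* is a quotient $\mathcal F(V)/(R)$, with $V$ of weight one and $R\subset\mathcal F(V)^{(2)}$ any sub-bimodule.

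**Definition (Quasi-free, minimal).** A PROP is *quasi-free* if it has the form $(\mathcal F(E),d)$ with $E$ of positive weight. The *linear part* of $d$, or of a morphism, is obtained by restricting to generators and projecting onto graphs with one vertex and no free strand. The PROP is *minimal* if the linear part of $d$ vanishes.

### 1.3. Admissibility

**Definition (Admissible).** An $\mathbb S$-bimodule $X$ is *left flat* if each $X(m,n)$ is flat over $k[\mathbb S_m]$ in each degree. It is *admissible* if, in addition, either $\mathbb Q\subset k$ or $X(m,0)=0$ for all $m$. A PROP, comonoid or bimonoid is admissible if its part of positive weight is.

Both properties are stable under $\odot$. Tensoring with a bounded below complex of flat modules preserves quasi-isomorphisms. If such a complex is acyclic, it stays acyclic after any tensor product. Hence:

**(K)** *If $f:X\to X'$ and $g:Y\to Y'$ are quasi-isomorphisms and $Y,Y'$ are left flat, then $f\odot g$ is a quasi-isomorphism.*

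**Lemma 1.** *Let $n\geq1$ and let $L$ be a bounded complex of $k[\mathbb S_n]$-modules that are free over $k$. The functor $X\mapsto L\otimes_{\mathbb S_n}X^{\otimes n}$ preserves admissible objects and quasi-isomorphisms between them. If $L$ is contractible over $k$, its values on admissible objects have zero homology.*

*Proof.* If $\mathbb Q\subset k$, the functor is a direct summand of $L\otimes_kX^{\otimes n}$. Otherwise $X^{\otimes n}(M,N)$ is a sum over the ordered partitions of the $N$ inputs into $n$ non-empty blocks, and $\mathbb S_n$ permutes these freely. As a complex of left $\mathbb S_M$-modules, the value of the functor is then a natural direct sum of complexes
$$L\otimes_k\operatorname{Ind}_{\mathbb S_{m_1}\times\dots\times\mathbb S_{m_n}}^{\mathbb S_M}\big(X(m_1,N_1)\otimes_k\dots\otimes_kX(m_n,N_n)\big).$$
In both cases the three claims follow, since $X$ is bounded below and flat. ∎

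In particular $T$ preserves admissibility.

## 2. Bar and cobar constructions

The bar construction is the classical one over the base $A$. The cobar construction is new, and its signs are fixed by a Maurer–Cartan equation.

### 2.1. The bar construction

For a PROP $P$, let $BP=\bigoplus_{r\ge0}(s\bar P)^{\odot r}$. Its differential is the sum of the internal one and of the part $d_B$ that composes neighbouring letters. Its coproduct is deconcatenation.

To multiply $[p_1|\cdots|p_r]$ and $[q_1|\cdots|q_t]$, take the signed sum of the shuffles of the letters $p_i\otimes\mathrm{id}$ with the letters $\mathrm{id}\otimes q_j$. These two kinds of letters commute by the interchange law. So the usual computation for the bar construction of a commutative algebra shows that $BP$ is a bimonoid. It is left flat, or admissible, when $P$ is.

Let $C$ be a comonoid, and let $*$ be the convolution product of maps $C\to P$. A *twisting morphism* is a map $\tau:C\to P$ of degree $-1$, zero in weight zero, with $\partial\tau+\tau*\tau=0$. As in [LV, Chapter 2], it defines twisted products $P\odot_\tau C$ and $C\odot_\tau P$. It also defines the unique comonoid morphism $g_\tau:C\to BP$ with $\pi g_\tau=\tau$, where $\pi:BP\to P$ is the projection onto words of length one. The usual contracting homotopies show, over any $k$, that $P\odot_\pi BP$ and $BP\odot_\pi P$ are acyclic.

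When $C$ is a bimonoid, we call $\tau$ *strict* if it is a derivation:
$$\tau(c_1c_2)=\tau(c_1)\otimes\varepsilon(c_2)+\varepsilon(c_1)\otimes\tau(c_2).$$
For example, $\pi$ is strict. If $\tau$ is strict, then $g_\tau$ is a morphism of bimonoids. Indeed $g_\tau\mu$ and $\mu(g_\tau\otimes g_\tau)$ are comonoid morphisms $C\otimes C\to BP$ with the same composite with $\pi$.

### 2.2. The Harrison complex

For a bimonoid $C$, put
$$\operatorname{Harr}(C)=s^{-1}\bigoplus_{n\ge1}(sC_+)^{\otimes n}\big/\text{shuffles}.$$
Its differential is the internal one plus the signed sum of the products of neighbouring letters.

We use two facts, valid over $\mathbb Z$ [Re, Theorems 3.1 and 6.1]. Modulo shuffles, the multilinear words in $n$ letters have as a basis the words beginning with one fixed letter. This quotient is dual to the inclusion $\mathcal Lie(n)\subset\mathcal Ass(n)$. By Lemma 1, $\operatorname{Harr}(C)$ is therefore admissible when $C$ is. The next lemma is the twisted form of a classical computation.

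**Lemma 2.** *If $C=S(I\oplus X)$ as a dg algebra, with $X$ admissible, then the projection $\operatorname{Harr}(C)\to I\oplus X$ is a quasi-isomorphism.*

*Proof.* We have $\operatorname{Harr}(C)=\bigoplus_{N\geq1}H(N)\otimes_{\mathbb S_N}(I\oplus X)^{\otimes N}$. The complex $H(N)$ is spanned by the ordered partitions $(B_1,\dots,B_r)$ of $\{1,\dots,N\}$ modulo shuffles, and its differential merges neighbouring blocks.

The partitions with $1\in B_1$ form a basis, and their span is stable under merging. For $N\ge2$, those with $B_1\neq\{1\}$ span a subcomplex. Merging the first two blocks maps the remaining ones bijectively onto them. So $H(N)$ is the cone of an isomorphism, hence contractible over $k$, and Lemma 1 applies. ∎

### 2.3. The convolution operad

Let $C$ be a bimonoid and $Q$ a PROP. For $n\geq0$, the complex $\mathcal O(n)=\operatorname{Hom}(C^{\otimes n},Q)$ of equivariant maps is an algebra under convolution. Denote its unit by $1_n$. The horizontal product of $Q$ gives external products $\times:\mathcal O(a)\otimes\mathcal O(b)\to\mathcal O(a+b)$. For $f\in\mathcal O(a)$ and $g_i\in\mathcal O(b_i)$, define
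$$f(g_1,\dots,g_a)=\big(f\circ(\mu^{b_1}\otimes\dots\otimes\mu^{b_a})\big)*(g_1\times\dots\times g_a),$$
where $\mu^b:C^{\otimes b}\to C$ is the iterated product.

**Lemma 3.** *This makes $\mathcal O$ a dg operad, in which $1_a(1_{b_1},\dots,1_{b_a})=1_{b_1+\dots+b_a}$.*

*Proof.* The external product is a morphism of convolution algebras, by the interchange law in $Q$. So is precomposition with a tensor product of iterated products, because $\mu$ is a comonoid morphism. This gives the last formula and shows that $1_1$ is a unit. It also shows that both ways of composing $f$, the $g_i$ and further elements $h_{ij}$ give, with Koszul signs,
$$(f\mu\mu')*(\times_i\,g_i\mu'_i)*(\times_{i,j}\,h_{ij}).$$
Here $\mu$ and $\mu'=\otimes_i\mu_i'$ denote the appropriate tensor products of iterated products. Equivariance follows from the commutativity of the horizontal products of $C$ and $Q$. ∎

Give a map $C^{\otimes n}\to Q$ of degree $e$ the shifted degree $e-n+1$. Then $\prod_{n\ge1}\mathcal O(n)$ carries Gerstenhaber's pre-Lie product $f\star g=\sum_i\pm f\circ_ig$. It is the convolution algebra $\operatorname{Hom}_{\mathbb S}(\mathcal Ass^{¡},\mathcal O)$ of [LV, §6.4]. We have $1_2\star1_2=0$, and $\star$ restricts to $*$ on $\mathcal O(1)$.

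Let $\mathfrak g(C,Q)$ consist of the families $(f_n)_{n\geq1}$ that vanish

* (i) on signed shuffles,
* (ii) whenever an argument is the unit $1\in C(0,0)$,
* (iii) in weight zero.

This space is stable under $\partial$, $\star$ and $[1_2,-]$, for the following reasons. The families satisfying (i) form the subalgebra $\operatorname{Hom}_{\mathbb S}(\mathcal Com^{¡},\mathcal O)$, which contains $1_2$. Condition (ii) says that $f_n\circ_i1_0=0$ for all $i$. It is preserved by $\star$ because of the operad axioms, and by $[1_2,-]$ because this is a Hochschild coboundary, which preserves normalized cochains. Condition (iii) is preserved because all structure maps preserve the weight.

### 2.4. The cobar construction

Let $E(C)$ be the part of positive weight of $s^{-1}\operatorname{Harr}(C)$. It is spanned by symbols $\langle c_1,\dots,c_n\rangle$ of degree $\sum|c_i|+n-2$. Elements of degree $-1$ in $\mathfrak g(C,Q)$ are the same as maps $E(C)\to Q$ of degree zero. Let $\iota=(\iota_n)$ correspond to the inclusion $E(C)\to\mathcal F(E(C))$.

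**Definition (Cobar construction).** $\Omega C$ is $\mathcal F(E(C))$ with the unique derivation $d$ for which
$$\partial\iota+[1_2,\iota]+\iota\star\iota=0.\tag{1}$$

This does determine $d$. Indeed $\partial\iota$ is the sum of $d\iota$ and a term involving only the differential of $C$, and every term other than $d\iota$ lies in $\mathfrak g$. Explicitly,
$$\begin{aligned}d\langle c_1,\dots,c_n\rangle={}&\sum_i\pm\langle\dots,dc_i,\dots\rangle+\sum_{i<n}\pm\langle\dots,c_ic_{i+1},\dots\rangle\\&\pm\varepsilon(c_1)\otimes\langle c_2,\dots,c_n\rangle\pm\langle c_1,\dots,c_{n-1}\rangle\otimes\varepsilon(c_n)\\&+\sum_{i\le j}\pm\langle c_1,\dots,c_{i-1},\,c_i'\cdots c_j',\,c_{j+1},\dots,c_n\rangle\circ\big(\mathrm{id}\otimes\langle c_i'',\dots,c_j''\rangle\otimes\mathrm{id}\big).\end{aligned}$$
A symbol is zero if it is empty, has weight zero, or has an entry equal to $1$. The terms of the second line contain free strands, and those of the third line have two vertices. So the linear part of $d$ is the Harrison differential.

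**Proposition 4.** *We have $d^2=0$, and $\iota_1:C\to\Omega C$ is a twisting morphism.*

*Proof.* Put $m=1_2+\iota$. Equation (1) reads $\partial m=-m\star m$. The map $\partial$ is a derivation of $\star$, whether or not $d^2=0$. Hence
$$\partial^2m=(m\star m)\star m-m\star(m\star m).$$
The right side is the sum of the terms in which two copies of $m$ enter different inputs of a third. They cancel in pairs because $m$ is odd. Since $\partial^2m=d^2\iota$, the derivation $d^2$ vanishes on generators. The second claim is the component of (1) in $\mathcal O(1)$. ∎

### 2.5. The strict cobar construction

Let $\Omega_0C$ be the quotient of $\Omega C$ by the dg ideal generated by the symbols of length at least two. By (1), morphisms $\Omega_0C\to P$ are the strict twisting morphisms $C\to P$. In particular $\pi$ gives a natural morphism $\Omega BP\to P$.

**Lemma 5.** *Suppose that $C=S(I\oplus X)$ as a dg algebra, with $X$ of positive weight. Then $\Omega_0C=\mathcal F(s^{-1}X)$, with*
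$$d(s^{-1}x)=-s^{-1}dx-(\tau*\tau)(x),$$
*where $\tau$ is the derivation that vanishes on $I$ and sends $x$ to $s^{-1}x$.*

*Proof.* Work modulo the symbols of length at least two. The differential of a symbol of length at least three is then zero, and $d\langle c_1,c_2\rangle$ is the failure of $\iota_1$ to be a derivation. So the graded PROP $\Omega_0C$ represents derivations of degree $-1$ that vanish on $A$. These correspond to arbitrary maps of degree $-1$ out of $X$. The differential is read from (1). ∎

For example, $\Omega_0C_E$ is the free dg PROP $\mathcal F(E)$, because $\tau*\tau$ vanishes on primitive elements.

## 3. Comparison lemmas

We compare twisted products first, then quasi-free PROPs. Free strands force a second filtration in the latter case.

### 3.1. Twisted products

**Lemma 6.** *Let $\tau:C\to P$ and $\tau':C'\to P'$ be twisting morphisms. Let $f:P\to P'$ and $g:C\to C'$ be morphisms of PROPs and of comonoids with $f\tau=\tau'g$.*

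*(a) If $C,C'$ are left flat and two of $f$, $g$, $f\odot g$ are quasi-isomorphisms, so is the third.*

*(b) If $P,P'$ are left flat, the same holds for $f$, $g$, $g\odot f$.*

*Proof.* For (a), filter the part of weight $w$ by the weight $j$ of the comonoid factor. The twisting differential lowers $j$, so the graded pieces of $f\odot g$ are the maps $f^{(w-j)}\odot g^{(j)}$.

Assume by induction that $f$ and $g$ are quasi-isomorphisms in weights below $w$. By (K), the pieces with $0<j<w$ are quasi-isomorphisms. The other two are $f^{(w)}$ and $g^{(w)}$. The long exact sequences of the cones give the claim in weight $w$. The proof of (b) is the same. ∎

### 3.2. Quasi-free PROPs

**Lemma 7.** *If $E$ is admissible of positive weight, then $\mathcal F(E)\odot_\tau C_E$ is acyclic and $\mathcal F(E)$ is admissible.*

*Proof.* Call a vertex of a graph *initial* if no internal edge enters it. An element of $\mathcal F(E)\odot C_E$ is a decorated graph in which some initial vertices are marked and suspended. The twisting differential unmarks one of them. The complex is therefore
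$$\bigoplus_G\big(E(G)\otimes\Lambda_G\big)_{\operatorname{Aut}G},$$
where $\Lambda_G$ is the exterior algebra on the initial vertices, with the differential sending each of them to $1$.

Suppose $G$ has a vertex. Multiplication by any linear combination $u$ of initial vertices with coefficient sum $1$ contracts $\Lambda_G$. We need $u$ to be invariant under $\operatorname{Aut}G$. If $\mathbb Q\subset k$, take the average of the initial vertices. Otherwise each initial vertex carries a labelled input, and we take the one that carries the smallest label. This proves acyclicity.

The contraction commutes with relabelling the outputs. For $w>0$ it makes $\mathcal F(E)^{(w)}$ a retract, as a graded left module, of the part with exactly one marked vertex. That part is $\bigoplus_{j\ge1}\mathcal F(E)^{(w-j)}\odot(A\otimes sE^{(j)})$, so left flatness follows by induction on $w$. Finally, if every vertex has an input, so does every graph with a vertex. ∎

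**Lemma 8.** *Let $f:(\mathcal F(E),d)\to(\mathcal F(E'),d')$ be a morphism of quasi-free PROPs, with $E,E'$ admissible. Then $f$ is a quasi-isomorphism if and only if its linear part $f_1:E\to E'$ is.*

*Proof.* Give $E$ and $E'$ their linear differentials, and suppose that $f_1$ is a quasi-isomorphism. Then so is $C_E\to C_{E'}$, by Lemma 1. Lemmas 6(a) and 7 show that the morphism $\mathcal F(f_1)$ of free dg PROPs is a quasi-isomorphism.

Let $v$ be the number of vertices of a graph and $h$ the total number of their inputs and outputs. A non-linear term of $d$, $d'$ or $f$ either increases $v$, or creates free strands, and then it keeps $v$ and decreases $h$. In each weight, $v$ defines a finite filtration. On each of its quotients, $h$ defines an increasing filtration that is exhaustive and bounded below. The resulting graded pieces of $f$ are direct summands of $\mathcal F(f_1)$. Hence $f$ is a quasi-isomorphism.

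Conversely, let $f$ be a quasi-isomorphism. We treat $f_1$ in weight $w$ and arity $(m,n)$ by lexicographic induction on $(w,m+n)$. The pieces with $v\ge2$ involve only generators of weight below $w$. They are quasi-isomorphisms by the first paragraph, applied to the truncations of $E$ and $E'$. The pieces with $v=1$ are induced from $f_1^{(w)}(m-j,n-j)\otimes k[\mathbb S_j]$, and are quasi-isomorphisms for $j\ge1$ by induction. So the one remaining piece, $j=0$, is a quasi-isomorphism too. ∎

**Corollary 9.** *In the situation of Lemma 5, if $X$ is admissible, then $\Omega C\to\Omega_0C$ is a quasi-isomorphism.*

*Proof.* Its linear part is the desuspension of the map of Lemma 2, in positive weight. ∎

## 4. Acyclicity of the augmented cobar construction

We now remove every freeness assumption on the bimonoid.

**Theorem 10.** *For every admissible bimonoid $C$, the complex $K(C)=\Omega C\odot_{\iota_1}C$ is acyclic.*

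*Proof. Step 1: $C=C_E$.* By Corollary 9 and Lemma 6(a), $K(C)$ is quasi-isomorphic to $\mathcal F(E)\odot_\tau C_E$. This is acyclic by Lemma 7.

*Step 2: $C=TD$, with $D$ an admissible comonoid.* Grade $K(C)$ by the total number $\ell$ of factors taken from $\bar D$. In weight $w$ we have $\ell\le w$. The differential is built from the differential of $D$ and from the product, counit and coproduct of $TD$. All of these preserve $\ell$, except for the reduced coproduct $\bar D\to\bar D\odot\bar D$, which increases it. We obtain a filtration, finite in each weight, whose associated graded complex is $K(C_E)$ with $sE=\bar D$. Step 1 applies.

*Step 3: the general case.* The adjunction of Section 1.1 gives an augmented simplicial bimonoid $C_\bullet\to C$ with $C_q=T^{q+1}C$. Each $C_q$ is admissible, and $K(C_q)$ is acyclic by Step 2. The inclusions $D\to TD$ provide extra degeneracies for the underlying augmented simplicial $\mathbb S$-bimodule.

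Once its differential is forgotten, $K(C)$ is a functor of the graded $\mathbb S$-bimodule $\bar C$ alone, since neither the product nor the coproduct enters its definition. So, in each degree, the augmented simplicial module $K(C_\bullet)\to K(C)$ also has extra degeneracies. The sequence of complexes
$$\cdots\longrightarrow K(C_1)\longrightarrow K(C_0)\longrightarrow K(C)\longrightarrow0$$
is therefore exact.

Fix $w>0$, and choose $b\geq0$ such that $C^{(j)}$ lies in degrees $\ge-jb$ for all $j\le w$. The same bound holds for every $C_q$, so all the complexes $K(C_q)^{(w)}$ lie in degrees $\ge-w(b+1)$. Up to a shift we have a first quadrant double complex. Thus $K(C)^{(w)}$ is quasi-isomorphic to the total complex of $K(C_\bullet)^{(w)}$, whose columns have zero homology. ∎

## 5. Koszul duality

We deduce the criterion, identify the generators of minimal models, prove the bar–cobar equivalence, and compare with properads.

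### 5.1. The criterion over a ring

**Theorem 11.** *Let $C$ be an admissible bimonoid, $P$ a PROP and $f:\Omega C\to P$ a morphism. Put $\tau=f\iota_1$. The following are equivalent.*

*(a) $f$ is a quasi-isomorphism.*

*(b) $P\odot_\tau C$ is acyclic.*

*If $P$ is left flat, they are also equivalent to each of the following.*

*(c) $g_\tau:C\to BP$ is a quasi-isomorphism.*

*(d) $C\odot_\tau P$ is acyclic.*

*Proof.* Apply Lemma 6(a) to $\Omega C\odot C\to P\odot C$. The source is acyclic by Theorem 10, so (a) and (b) are equivalent.

If $P$ is left flat, so is $BP$. Apply Lemma 6(a) to $P\odot C\to P\odot BP$ and Lemma 6(b) to $C\odot P\to BP\odot P$. Both targets are acyclic, so (b) and (d) are each equivalent to (c). ∎

In particular $\Omega BP\to P$ is a quasi-isomorphism for every admissible PROP $P$. Also $g_{\iota_1}:C\to B\Omega C$ is a quasi-isomorphism for every admissible bimonoid $C$, since $\Omega C$ is admissible by Lemma 7. By Lemma 6(a), both $B$ and $\Omega$ preserve quasi-isomorphisms between admissible objects.

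### 5.2. The Koszul dual

The *syzygy degree* of a word of $BP$ is its weight minus its length. It is non-negative, the product and the coproduct preserve it, and $d_B$ raises it by one.

**Definition (Koszul dual).** $P^{¡}$ is the kernel of $d_B$ in syzygy degree zero:
$$(P^{¡})^{(w)}=\ker d_B\cap(sP^{(1)})^{\odot w}.$$

It is a dg subalgebra of $BP$, since $d_B$ is a derivation that anticommutes with the internal differential. Over a field of characteristic zero $\odot$ is exact, so the $d_B$-cycles of syzygy degree zero in $BP\odot BP$ form $P^{¡}\odot P^{¡}$. Then $P^{¡}$ is a sub-bimonoid. The restriction of $\pi$ is a strict twisting morphism, which defines the two Koszul complexes and the morphism $\Omega P^{¡}\to P$. Theorem 11 now gives the first part of the main theorem.

**Theorem 12 (Koszul criterion).** *Over a field of characteristic zero, the following are equivalent for any PROP $P$: the complex $P^{¡}\odot P$ is acyclic; the complex $P\odot P^{¡}$ is acyclic; $P^{¡}\to BP$ is a quasi-isomorphism; $\Omega P^{¡}\to P$ is a quasi-isomorphism.* ∎

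We then say that $P$ is *Koszul*.

*Remark.* Over any ring, let $P$ be admissible with zero differential, and suppose that $P^{¡}\to BP$ is a quasi-isomorphism. In each weight, $P^{¡}$ is then the first term of a finite exact sequence whose other terms are left flat. So it is admissible, and (K) shows that it is a sub-bimonoid. Theorem 11 applies, and $\Omega P^{¡}\to P$ is again a resolution.

### 5.3. The minimal model

**Theorem 13.** *Over a field of characteristic zero, every PROP $P$ has a minimal model. The generators of any minimal model are isomorphic to $s^{-1}H(\operatorname{Harr}BP)$ in positive weight. If $P$ is Koszul, they are isomorphic to $s^{-1}H(\operatorname{Harr}P^{¡})$ in positive weight.*

*Proof.* Existence follows Sullivan's method, by lexicographic induction on $(w,m+n)$, starting from $A\to P$. Suppose that $f:M\to P$ is a quasi-isomorphism at all earlier stages. Choose, equivariantly, cycles $(z,p)$ representing the homology of its cone at the current stage. Adjoin corresponding generators $e$, with $de=z$ and $f(e)=\pm p$. This kills that homology and changes no earlier stage. There was no generator of this weight and arity before, so $z$ has no linear part.

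For any minimal model $M\to P$, we have quasi-isomorphisms of quasi-free PROPs
$$M\longleftarrow\Omega BM\longrightarrow\Omega BP.$$
If $P$ is Koszul, $\Omega P^{¡}\to\Omega BP$ is one as well. By Lemma 8, their linear parts are quasi-isomorphisms. ∎

The resolution $\Omega P^{¡}$ is explicit but not minimal in general. We give no closed formula for the differential of the minimal model.

### 5.4. The bar–cobar equivalence

**Theorem 14.** *Over any commutative ring, $B$ and $\Omega$ induce inverse equivalences between admissible PROPs and admissible bimonoids, both localized at the quasi-isomorphisms.*

*Proof.* We already have the natural quasi-isomorphism $\Omega BP\to P$. The quasi-isomorphism $g_{\iota_1}:C\to B\Omega C$ need not respect products, so we replace it by a zigzag.

For a simplicial bimonoid $X_\bullet$, let $N(X_\bullet)$ be the total complex of its normalized chains. The Eilenberg–Zilber map gives it a commutative product and the Alexander–Whitney map gives it a coproduct. These are compatible because the two maps make the normalized chain functor bilax monoidal [AM, §5.4]. That identity of natural maps between simplicial modules passes to the induced modules and coinvariants that define $\otimes$ and $\odot$. So $N(X_\bullet)$ is a bimonoid.

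With $C_\bullet$ as in Theorem 10, we obtain natural morphisms of admissible bimonoids
$$C\longleftarrow N(C_\bullet)\longrightarrow N(B\Omega_0C_\bullet)\longleftarrow N(B\Omega C_\bullet)\longrightarrow B\Omega C.$$
The second comes from the strict twisting morphisms $C_q\to\Omega_0C_q$. In each weight the degrees are bounded below uniformly in $q$, as before.

The first morphism is a quasi-isomorphism because of the extra degeneracies. The second and third are quasi-isomorphisms in each simplicial degree, by Corollary 9 and Theorem 11. The natural quasi-isomorphisms $g_{\iota_1}$ identify the fourth with the first in homology. ∎

### 5.5. Connected relations

Let $\boxtimes_c$ be the connected composition product and $\bar{\mathcal B}$, $\bar{\mathcal B}^c$ the properadic bar and cobar constructions of [V1]. Cutting a two-level graph into its components gives
$$S(X)\odot S(Y)\cong S(X\boxtimes_cY).$$
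Up to the unit $\mathbf 1$, this is the product $X\boxtimes Y$ of [V1].

So a reduced, connected, weight graded coproperad $\mathcal C$ gives a bimonoid $S(\mathcal C)$, which is free as an algebra. In Lemma 5, $\tau*\tau$ keeps the connected two-level graphs with one non-trivial vertex on each level. This is the partial coproduct. Hence $\Omega_0S(\mathcal C)=S(\bar{\mathcal B}^c\mathcal C)$.

**Corollary 15.** *Over any commutative ring, let $\mathcal C$ be as above and left flat. Let $f:\bar{\mathcal B}^c\mathcal C\to\mathcal P$ be a morphism to a reduced, connected, weight graded properad. Then $S(f)$ is a quasi-isomorphism if and only if $\mathcal P\boxtimes\mathcal C$ is acyclic.*

*Proof.* Combine Corollary 9 and Theorem 11. ∎

Over a field, $S$ commutes with homology on reduced objects. The corollary then says that $f$ is a quasi-isomorphism if and only if $\mathcal P\boxtimes_c\mathcal C$ is acyclic. For a cooperad, left flatness is just flatness over $k$, in agreement with [F1].

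In characteristic zero our dual agrees with that of [V1]. To see this, forget the differential of $\mathcal P$. The complex $\mathcal P\boxtimes_c\bar{\mathcal B}\mathcal P$ is acyclic [V1, Chapter 4], so $S(\bar{\mathcal B}\mathcal P)\to BS(\mathcal P)$ is a quasi-isomorphism by Theorem 11. It sends graphs with $r$ vertices to words of length $r$. In syzygy degree zero it therefore gives $S(\mathcal P^{¡})\cong S(\mathcal P)^{¡}$. With Corollary 9, Theorem 12 for $S(\mathcal P)$ is Vallette's criterion.

## 6. Examples

The first example shows that the symbols of length at least two are needed. The second shows that admissibility cannot be omitted.

### 6.1. Operators whose square is a scalar

Let $k$ be a field of characteristic zero, let $x$ have arity $(1,1)$ and degree zero, and put
$$P=\mathcal F(kx)/(x^2\otimes\mathrm{id}-\mathrm{id}\otimes x^2).$$
A representation of $P$ is a vector space with an operator whose square is a scalar.

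**Proposition 16.** *The quadratic PROP $P$ is Koszul. For every $j\ge1$, its minimal model has $(j+1)!$ generators of weight two and degree $j$, all of arity $(j+1,j+1)$.*

*Proof.* We have $P(n,n)=R_n\rtimes\mathbb S_n$ with $R_n=k[x_1,\dots,x_n]/(x_i^2-x_1^2)$, and $P$ vanishes in the other arities. The relations form a quadratic Gröbner basis, so $R_n$ is a Koszul algebra [PP, Chapter 4]. Since $BP(n,n)\cong BR_n\otimes k[\mathbb S_n]$, the PROP $P$ is Koszul.

Let $\mathcal F(E)$ be a minimal model. As $P^{(1)}$ is the free $A$-module on $x$, we have $E^{(1)}=kx$. The quotient $\mathcal F(E)^{(2)}/\mathcal F(kx)^{(2)}=A\otimes E^{(2)}$ is then a minimal complex of free $A$-modules. Its homology is $sJ$, where $J$ is the kernel of $\mathcal F(kx)^{(2)}\to P^{(2)}$.

Identify $A\otimes kx^2$ with $A\otimes I$. Then $J$ is the kernel of the multiplication $A\otimes I\to A$. The Koszul resolution of $\mathbf 1$ over $A=S(I)$ gives
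$$E^{(2)}_j=\operatorname{Tor}^A_{j-1}(\mathbf 1,J)=\Lambda^{j+1}I\qquad(j\ge1).$$
This has arity $(j+1,j+1)$ and dimension $(j+1)!$. ∎

By the proof of Theorem 13, every quasi-free model of $P$ needs generators of weight two in all positive degrees. In a cobar construction of the form used in [V1], they would all have degree one.

### 6.2. Failure in positive characteristic

Let $k$ be a field of characteristic $p>0$. Let $V$ be generated in degree zero by three operations:

* $c$ of arity $(1,1)$;
* $e$ of arity $(1,p)$, spanning a free $k[\mathbb S_p]$-module;
* $b$ of arity $(p,1)$, invariant under $\mathbb S_p$.

Put $\nu=\sum_{\sigma\in\mathbb S_p}\sigma$ and $R=k\cdot(c\circ e)\nu$. Let $\mathcal P$ be the quadratic properad with generators $V$ and relations $R$, and define its dual $\mathcal P^{¡}$ as in [V1].

**Proposition 17.** *We have $\mathcal P^{¡}=I\oplus sV\oplus s^2R$, and the Koszul complex $\mathcal P\boxtimes\mathcal P^{¡}$ is acyclic. Neither $\bar{\mathcal B}^c\mathcal P^{¡}\to\mathcal P$ nor $\Omega S(\mathcal P^{¡})\to S(\mathcal P)$ is a quasi-isomorphism.*

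*Proof.* In a graph, call a *pair* a vertex $e$ whose output enters a vertex $c$. Distinct pairs are disjoint.

*The dual.* The free properad on $sV$ has a basis of connected graphs in which the inputs of each vertex are ordered. These graphs have no automorphisms, since every vertex leads to a labelled output. Consider the component of the bar differential that contracts two adjacent vertices not forming a pair. No relation applies to such vertices. So it sends a basis graph to a signed sum of distinct basis elements, namely that graph with one such couple marked. In a connected graph with at least three vertices the sum is not empty. Hence $\mathcal P^{¡}$ vanishes in weights at least three. In weight two it is $s^2R$.

*The Koszul complex.* It splits according to the underlying graph $G$, with vertices of types $b,c,e$. Each initial vertex $v$ contributes a tensor factor. If $v$ is not in a pair, this factor is the cone of the identity of its space of decorations. If $v$ is in a pair, it is the exact complex
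$$k\nu\longrightarrow k[\mathbb S_p]\longrightarrow k[\mathbb S_p]/k\nu.$$
An automorphism of $G$ fixes every initial vertex and its inputs, and acts trivially on these factors. So they come out of the coinvariants, and the summand has zero homology whenever $G$ has a vertex.

*The cobar constructions.* Let $r$ be the generator of degree one of $\bar{\mathcal B}^c\mathcal P^{¡}$. The element $r\circ b$, composed along all $p$ edges, is non-zero, and
$$d(r\circ b)=\pm\,c\circ e\nu\circ b=\pm\,p!\;c\circ e\circ b=0.$$
There is no element of weight three and degree two, so this cycle is not a boundary. As $\mathcal P$ lies in degree zero, the first morphism is not a quasi-isomorphism.

The same formula, with symbols of length one, defines a cycle of $\Omega S(\mathcal P^{¡})$. It maps to $r\circ b$ in $\Omega_0S(\mathcal P^{¡})$, so it is not a boundary either. ∎

The opposite properad gives the same failure for the complex $\mathcal P^{¡}\boxtimes\mathcal P$. Thus the criterion of [V1] holds over a field, with no added hypothesis, exactly when the characteristic is zero. In the example, the only hypothesis of Corollary 15 that fails is the flatness of $kb$ over $k[\mathbb S_p]$.
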